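\documentclass{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\del}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Simons' cone and singular Cheeger sets in mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free boundary of a Cheeger set in $\R^n$ is known to be smooth outside a closed set of dimension at most $n-8$.
We show that this bound is attained.
For every $n \ge 8$, we construct a smooth, strictly mean convex domain in $\R^n$ whose unique Cheeger set has a singular set of dimension $n-8$.
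In $\R^8$ the domain can also be taken star-shaped.
Thus the regularity of Cheeger sets in convex domains does not extend to star-shaped mean convex domains.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the regularity of Cheeger sets in high dimensions.
The Cheeger constant \cite{Ch} of a bounded open set $\Omega$ in $\R^n$ is
\begin{equation}
	h(\Omega) = \inf \bigg\{ \frac{P(E)}{|E|} : E \subset \Omega, \ |E|>0 \bigg\}
\end{equation}
Here $P(E)$ is the perimeter of $E$ in $\R^n$ and $|E|$ is its volume.
The infimum is attained, and a minimizer is called a Cheeger set of $\Omega$.
Kawohl and Fridman \cite{KF} showed that $h(\Omega)$ is the limit of the first Dirichlet eigenvalue of the $p$-Laplacian as $p$ decreases to one.
We refer to Leonardi \cite{Le} for a survey.

A Cheeger set $E$ has the least perimeter among subsets of $\Omega$ of the same volume.
By a theorem of Gonzalez, Massari, and Tamanini \cite{GMT}, the free boundary $\del E \cap \Omega$ is therefore a smooth hypersurface outside a relatively closed singular set of Hausdorff dimension at most $n-8$.
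The smooth part has constant mean curvature $h(\Omega)$.
Caselles, Chambolle, and Novaga \cite{CCN} proved that $\del E$ is $C^{1,1}$ near $\del \Omega$ if $\del \Omega$ is $C^{1,1}$.
In a convex domain there are no singularities in any dimension.
Indeed, Alter and Caselles \cite{AC} showed that a convex domain has only one Cheeger set, and that this set is convex and $C^{1,1}$.

The number eight comes from Simons' cone \cite{Si}.
This is the boundary $\cC$ of the set
\begin{equation}
	V = \Big\{ (x,y) \in \R^4 \times \R^4 : |y| < |x| \Big\}
\end{equation}
By the theorem of Bombieri, De Giorgi, and Giusti \cite{BDGG}, the set $V \times \R^{n-8}$ locally minimizes perimeter, so the bound $n-8$ is optimal for the Plateau problem.
This does not decide whether a Cheeger set can be singular.
The free boundary of a Cheeger set is not minimal, and its mean curvature is determined by the whole domain.
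Moreover no boundary values can be prescribed, because the set is free to pull away from $\del \Omega$.
To our knowledge, no example with a singular free boundary was known.
Our first theorem shows that the bound $n-8$ is optimal in every dimension, even if the boundary of the domain is smooth and has positive mean curvature.

\begin{Theorem}
\label{thmdim}
Fix $n \ge 8$.
There is a bounded domain $\Omega$ in $\R^n$ with smooth, strictly mean convex boundary which has exactly one Cheeger set $E$, and the singular set of $E$ has Hausdorff dimension $n-8$.
More precisely, there is a set $\Gamma \subset \Omega$, which is a point if $n=8$ and a round $(n-8)$-sphere if $n \ge 9$, such that the tangent cone of $E$ at each point of $\Gamma$ is congruent to $V \times \R^{n-8}$.
\end{Theorem}

The set $E$ is also the only solution of the isoperimetric problem among subsets of $\Omega$ of volume $|E|$.
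So the theorem of \cite{GMT} is optimal for that problem as well.
In the lowest dimension, we can impose a second property of convex domains.

\begin{Theorem}
\label{thmstar}
If $n=8$, then the domain in Theorem \ref{thmdim} can be chosen to be $O(4) \times O(4)$-invariant and strictly star-shaped about the origin.
The origin is then the only singular point of its Cheeger set.
\end{Theorem}

The closest earlier result we know is due to Niu \cite{Ni}, who constructed closed Riemannian manifolds with singular isoperimetric regions.
That work builds on Smale's examples \cite{Sm2} of singular hypersurfaces which minimize area in a homology class.
In both constructions the metric is designed to make a given hypersurface the minimizer.
Here the metric is Euclidean, and only the domain is at our disposal.
For singular minimizers in other free boundary problems, see De Silva and Jerison \cite{DJ} and the recent preprint \cite{AP}.

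The local part of our argument uses known methods.
We perturb Simons' cone as Caffarelli, Hardt, and Simon \cite{CHS} did for minimal hypersurfaces.
Hardt and Simon \cite{HS} studied the minimizing properties of such perturbations.
We verify these properties with a sub-calibration, following De Philippis and Paolini \cite{DP}, and we need the quantitative kind used by De Philippis and Maggi \cite{DM}.
Singular sets of positive dimension were produced by group actions in Smale \cite{Sm1}.
The new part is global.
We show that in a certain bounded domain with a conical point, every Cheeger set fills the tip.
We then match the mean curvature of the perturbed cone to the Cheeger constant, and enlarge the domain at the tip without changing its Cheeger sets.

The second section reduces both theorems to a weighted problem in $\R^8$.
The third section treats the domain with a conical point, and the fourth section perturbs it.
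The fifth section completes the construction.

\section{Reformulation}

This section replaces Theorem \ref{thmdim} and Theorem \ref{thmstar} by two statements about domains in $\R^8$.
We use standard facts on sets of finite perimeter from Maggi \cite{Ma}.
Such sets are identified if they differ by a null set, and $\del^* E$ denotes the reduced boundary.
Normals point outward, and the mean curvature is the sum of the principal curvatures, so that it is positive for a ball.

Let $B_r$ be the ball of radius $r$ about the origin in $\R^8$.
Put $k=n-8$.
For small $\eps>0$, define a weight on $B_2$ by
\begin{equation}
	\rho(z) = (1+\eps z_8)^k
\end{equation}
We write
\begin{equation}
	|E|_\rho = \int_E \rho, \qquad P_\rho(E) = \int_{\del^* E} \rho, \qquad \div_\rho Y = \rho^{-1} \div (\rho Y)
\end{equation}
The constant $h_\rho$ and the $\rho$-Cheeger sets of a domain are defined by minimizing $P_\rho(E)/|E|_\rho$.
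The $\rho$-mean curvature of an oriented hypersurface is $\div_\rho N$, where $N$ is any unit vector field extending the normal.

If $k \ge 1$, define $\pi: \R^7 \times \R^{k+1} \to \R^8$ by $\pi(z',w) = (z', |w| - 1/\eps)$.
If $k=0$, let $\pi$ be the identity.
For $E \subset B_2$, the volume and the perimeter of $\pi^{-1}(E)$ equal $|E|_\rho$ and $P_\rho(E)$ multiplied by a common constant.
If $E$ is smooth, then the mean curvature of $\del \pi^{-1}(E)$ is the $\rho$-mean curvature of $\del E$.

\begin{Lemma}
\label{main}
Fix $k \ge 0$.
If $\eps$ is small, then there are a smoothly bounded domain $D \subset B_1$ containing the origin, a homeomorphism $\Phi$ of $B_2$, and a number $\delta>0$ with the following properties.
First $\del D$ has positive $\rho$-mean curvature.
Second $|\Phi(z)-z| \le |z|^{5/4}$ for all $z$.
Third every $\rho$-Cheeger set of $D$ agrees with $\Phi(V \cap B_2)$ in $B_\delta$.
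\end{Lemma}

\begin{Lemma}
\label{star}
If $k=0$, then $D$ can be chosen to be $O(4) \times O(4)$-invariant, with $z \cdot \nu > 0$ at every point $z$ of $\del D$.
Here $\nu$ is the normal.
\end{Lemma}

These lemmas are proved in the fifth section.
To deduce the theorems, we recall some elementary properties of Cheeger sets \cite{Le}.
The Cheeger sets of $\Omega$ form a compact subset of $L^1$, and their volumes are bounded away from zero.
The union of two Cheeger sets is a Cheeger set, and so is the intersection if it has positive volume.

\begin{Lemma}
\label{sym}
Let $\Omega$ be invariant under a compact connected group of isometries.
Then every Cheeger set of $\Omega$ contains an invariant Cheeger set and is contained in an invariant Cheeger set.
\end{Lemma}

\begin{proof}
A Cheeger set of largest volume contains all the others, so it is invariant.
Given a Cheeger set $E$, let $F \subset E$ be a Cheeger set of least volume.
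If $g$ is close to the identity, then $F \cap gF$ has positive volume, so $F \cap gF = F$ and $gF=F$.
These elements $g$ generate the group.
\end{proof}

Uniqueness of the Cheeger set can be arranged by a small change of the domain, as observed in \cite{CCN}.
We need a version in which the change is small in $C^2$.

\begin{Lemma}
\label{unique}
Let $\Omega$ be a smoothly bounded domain with a Cheeger set $F$ which is contained in all the others.
Then there are smoothly bounded domains $\Omega' \subset \Omega$, arbitrarily close to $\Omega$ in $C^2$, whose only Cheeger set is $F$.
They can be chosen invariant under any compact group of isometries which preserves $\Omega$.
\end{Lemma}

\begin{proof}
Let $E$ be a Cheeger set of $\Omega$, let $h=h(\Omega)$, and let $H_\Omega$ be the mean curvature of $\del \Omega$.
Inside $\Omega$, the set $E$ is stationary for $P - h|\cdot|$.
Near $\del \Omega$, its boundary is $C^{1,1}$ by \cite{CCN}.
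Hence $\del^* E$ has a bounded generalized mean curvature $H_E$, which equals $h$ in $\Omega$ and equals $H_\Omega$ almost everywhere on $\del E \cap \del \Omega$.
The first variation formula and the divergence theorem give
\begin{equation}
	\int_{\del^* E} H_E \, z \cdot \nu = (n-1) P(E), \qquad \int_{\del^* E} h \, z \cdot \nu = nh|E| = nP(E)
\end{equation}
Subtracting,
\begin{equation}
\label{contact}
	h|E| = \int_{\del E \cap \del \Omega} (h - H_\Omega) \, z \cdot \nu
\end{equation}
Choose a smooth function $\psi \ge 0$ on $\del \Omega$, small in $C^2$, whose zero set is $\del F \cap \del \Omega$ and which is at most half the distance to $\del F$.
Since $F$ has all the symmetries of $\Omega$, we may average $\psi$ over the group.
Define $\Omega'$ by moving $\del \Omega$ inward a distance $\psi$.
Then $F \subset \Omega'$, so any Cheeger set $E$ of $\Omega'$ is a Cheeger set of $\Omega$.
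Thus $F \subset E \subset \Omega'$, which implies $\del E \cap \del \Omega = \del F \cap \del \Omega$.
By \eqref{contact}, we have $|E|=|F|$, so $E=F$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmdim} and \ref{thmstar}]
Let $D$ be given by Lemma \ref{main}, and put $\Omega = \pi^{-1}(D)$ and $\Gamma = \pi^{-1}(0)$.
Then $\Omega$ is smooth, strictly mean convex, and $SO(k+1)$-invariant.
Each invariant Cheeger set of $\Omega$ is the preimage of a $\rho$-Cheeger set of $D$.
By Lemma \ref{sym}, all Cheeger sets of $\Omega$ therefore agree with $\pi^{-1}(\Phi(V \cap B_2))$ in $\pi^{-1}(B_\delta)$.
In particular any two of them overlap, so one of least volume is contained in all the others.
Call it $E$.
Because $|\Phi(z)-z| \le |z|^{5/4}$, the tangent cone of $E$ at each point of $\Gamma$ is congruent to $V \times \R^k$.
So the singular set contains $\Gamma$, and its dimension is $n-8$.
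Replacing $\Omega$ by a domain from Lemma \ref{unique} proves Theorem \ref{thmdim}.

If $n=8$, choose $D$ as in Lemma \ref{star}.
The inequality $z \cdot \nu>0$ persists under the last modification.
The singular set of $E$ is $O(4) \times O(4)$-invariant and has dimension zero, so it is the origin.
This proves Theorem \ref{thmstar}.
\end{proof}

\section{The model domain}

Here we introduce a mean convex domain which agrees with $V$ near the origin, and we show that its Cheeger sets reach the origin.
For $z=(x,y)$ in $\R^4 \times \R^4$, write $s=|x|$, $t=|y|$, and $r=|z|$.
Define
\begin{equation}
	u = \frac{t^2-s^2}{r^2}, \qquad f = r^{7/2} u, \qquad X = \frac{\nabla f}{|\nabla f|}
\end{equation}
Then $V = \{ f<0 \}$, and $X$ is the normal of $V$ along $\cC \setminus \{0\}$.

\begin{Lemma}
\label{divX}
The field $X$ is smooth away from the origin, and
\begin{equation}
\label{divXeq}
	\div X = \frac{u}{r} \cdot \frac{1 + \frac{825}{8} u^2}{(4 + \frac{33}{4} u^2)^{3/2}}
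\end{equation}
In particular $\div X$ has the sign of $u$, and $|\div X| \ge |u|/(43 r)$.
\end{Lemma}

\begin{proof}
We have $\nabla f = r^{3/2} Z$, where $Z = (-2x,2y) + \frac{3}{2} u z$.
Put $M = 4+\frac{33}{4}u^2$.
Then
\begin{equation}
	|Z|^2 = r^2 M, \quad \div Z = 12u, \quad Z \cdot \nabla r = \tfrac{7}{2} u r, \quad Z \cdot \nabla u = 4(1-u^2)
\end{equation}
Consequently
\begin{equation}
	r M^{3/2} \div X = u \Big( \tfrac{17}{2} M - 33(1-u^2) \Big)
\end{equation}
This is \eqref{divXeq}.
The last claim holds because $M^{3/2} \le (7/2)^3 < 43$.
\end{proof}

Vector fields enter through the following standard comparison, as in \cite{DP}.
It applies in particular with $\rho=1$.

\begin{Lemma}
\label{compare}
Let $F$ and $G$ be sets of finite perimeter in $B_1$, and let $U \subset B_2$ be open.
Let $Y$ be a vector field on $U$ which is continuous away from the origin, has integrable distributional divergence, and satisfies $|Y| \le 1$.
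Assume $Y$ is the normal of $G$ on $\del^* G \cap U$.
If $G \setminus F$ lies in a compact subset of $U$, then
\begin{equation}
\label{in}
	P_\rho(F \cup G) \le P_\rho(F) + \int_{G \setminus F} \rho \div_\rho Y
\end{equation}
If $F \setminus G$ lies in a compact subset of $U$, then
\begin{equation}
\label{out}
	P_\rho(F \cap G) \le P_\rho(F) - \int_{F \setminus G} \rho \div_\rho Y
\end{equation}
In the first case, suppose also that $F$ is a $\rho$-Cheeger set of a domain $D \supset G$, and that $\div_\rho Y < h_\rho(D)$ almost everywhere in $G \cap U$.
Then $G \subset F$.
\end{Lemma}

\begin{proof}
Let $A$ be a set of finite perimeter which agrees with $G$ outside a compact subset of $U$.
The divergence theorem holds for $Y$, by mollification and dominated convergence.
It gives
\begin{equation}
	P_\rho(G) - P_\rho(A) \le \int (1_G - 1_A) \, \rho \div_\rho Y
\end{equation}
Take $A = F \cap G$ for \eqref{in} and $A = F \cup G$ for \eqref{out}, and use
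\begin{equation}
	P_\rho(F \cup G) + P_\rho(F \cap G) \le P_\rho(F) + P_\rho(G)
\end{equation}
For the last claim, note that $P_\rho(F \cup G) - P_\rho(F) \ge h_\rho(D) |G \setminus F|_\rho$.
This is compatible with \eqref{in} only if $G \setminus F$ is null.
\end{proof}

Fix a compact convex set $K$ in the open unit disc of the $(s,t)$-plane, symmetric about the $s$-axis, whose boundary is smooth except at the origin.
We require that $\del K$ consist of the two segments from the origin to $(\frac12, \pm \frac12)$ and an arc whose curvature is positive except at its endpoints.
Define
\begin{equation}
	\Omega_0 = \Big\{ (x,y) \in \R^8 : (|x|,|y|) \in \operatorname{int} K \Big\}, \qquad h_0 = h(\Omega_0), \qquad \delta = \frac{1}{2h_0}
\end{equation}
Then $\Omega_0 \subset V \cap B_1$, and $\Omega_0$ agrees with $V$ where $s< \frac12$.
Also $h_0 \ge h(B_1) = 8$.

\begin{Lemma}
\label{tip}
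Every Cheeger set of $\Omega_0$ contains $V \cap B_{4\delta}$.
\end{Lemma}

\begin{proof}
Put $b=4/h_0$, so that $b \le \frac12$ and $4\delta = b/2$.
We show that a Cheeger set $E$ contains $V \cap \{ s < b/2 \}$.
By Lemma \ref{sym}, we may assume $E$ is $SO(4) \times SO(4)$-invariant.
Since $E \subset V$, the claim only depends on the volumes of the slices of $E$ on which $x$ is constant.
Schwarz symmetrization in $y$ preserves these volumes, preserves $\Omega_0$, and does not increase perimeter.
So we may assume that $E = \{ t < \phi(s) \}$ for some function $\phi$.

Suppose $\phi \le b$ almost everywhere.
Then
\begin{equation}
	h_0 |E| = \int_{\del^* E} \frac{(0,y) \cdot \nu}{b} \le P(E)
\end{equation}
Equality holds, so the $x$-component of $\nu$ vanishes almost everywhere.
This is impossible, because $\int_{\del^* E} (x,0) \cdot \nu = 4|E|$.
Thus $\phi>b$ on a set of positive measure.
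The volume of the slices is a function of bounded variation, so we may assume $\phi$ has only countably many discontinuities.
Hence there is a number $s_0$ such that $\phi>b$ in a neighborhood of $s_0$.
Note that $s_0>b$ and that $(s_0,b)$ is in $K$.

If $s_0 \ge \sqrt2 \, b$, put $\ell=b$.
Otherwise use the intermediate value theorem to choose $\ell$ in $(b, \sqrt2 \, b)$ with $\sqrt2 \, \ell - \sqrt{\ell^2-b^2} = s_0$.
Define
\begin{equation}
	G = \Big\{ t<b, \ \sqrt2 \, \ell - \sqrt{\ell^2-t^2} < s < s_0 \Big\}
\end{equation}
The circle of radius $\ell$ about $(\sqrt2 \, \ell, 0)$ is tangent to the line $t=s$ at $s=s_1$, where $s_1=\ell/\sqrt2 < b$.
The set $K$ is convex and contains the points $(0,0)$, $(b, \pm b)$, and $(s_0, \pm b)$.
Therefore $G \subset \Omega_0$.
On $U = B_2 \cap \{ 0<s<s_0 \}$, define a continuous unit field by $Y=(0,y/t)$ where $t \ge \ell$, and by
\begin{equation}
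	Y = \bigg( -\sqrt{1-\frac{t^2}{\ell^2}} \cdot \frac{x}{s}, \ \frac{y}{\ell} \bigg)
\end{equation}
where $t \le \ell$.
Then $Y$ is the normal of $G$ on $\del^* G \cap U$.
In $G$,
\begin{equation}
	\div Y = \frac{4}{\ell} - \frac{3}{s} \sqrt{1-\frac{t^2}{\ell^2}} < h_0
\end{equation}
By the choice of $s_0$, the set $G \setminus E$ lies in a compact subset of $U$.
Lemma \ref{compare} shows that $G \subset E$.

It remains to fill the region between $G$ and the origin.
For $0<a<s_1$, put $W_a = (V \setminus E) \cap \{ s<a \}$, and let $m(a)$ be the area of $(V \setminus E) \cap \{ s=a \}$.
Apply the divergence theorem to $X$ on $V \cap \{ s<a \}$ and on $E \cap \{ s<a \}$, and subtract.
Since $\div X \le 0$ in $V$, we obtain for almost every $a$ the inequality of relative perimeters
\begin{equation}
	P(V; \{s<a\}) \le P(E; \{s<a\}) + m(a)
\end{equation}
Therefore $P(E \cup W_a) \le P(E) + 2m(a)$.
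The set $E \cup W_a$ lies in $\Omega_0$, so
\begin{equation}
	h_0 |W_a| \le 2m(a)
\end{equation}
Because $G \subset E$, we have $m(a) \to 0$ as $a \to s_1$.
Thus $E$ contains $V \cap \{ s<s_1 \}$, and $s_1 > b/2$.
\end{proof}

\section{Perturbation}

We next bend $\cC$ so that its $\rho$-mean curvature is a given positive constant near the origin.
Fix a smooth nonincreasing function $\chi$ on $\R$ which equals one on $(-\infty,1]$ and zero on $[2,\infty)$.
For $\lambda$ in $[h_0/2, 2h_0]$, define
\begin{equation}
	H(r) = \lambda \exp \bigg( -\frac34 \int_0^{r/\eps} \frac{1-\chi(a)}{a} \,da \bigg)
\end{equation}
Then $0 < H \le \lambda$ and $(rH)'>0$.
Moreover $H=\lambda$ for $r \le \eps$, and $H$ is a fixed multiple of $\lambda (\eps/r)^{3/4}$ for $r \ge 2\eps$.
From now on $C$ denotes a constant independent of $\eps$ and $\lambda$, and $\eps$ is small.

Introduce coordinates by
\begin{equation}
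	z = e^\tau ( \xi \cos \theta, \eta \sin \theta), \qquad \xi, \eta \in \S^3, \quad 0 \le \theta \le \pi/2
\end{equation}
Then $u = -\cos 2\theta$ and $V = \{ \theta<\pi/4 \}$.
Fix a smooth function $\beta: (0,\pi/2) \to [0,1]$ with compact support which equals one near $\pi/4$.
For a small function $v(\tau,\xi,\eta)$, let $\Phi_v$ be the map which fixes the origin, preserves $\tau$, $\xi$, and $\eta$, and replaces $\theta$ by $\theta + \beta(\theta) v$.
Note that $|\Phi_v(z)|=|z|$.

\begin{Lemma}
\label{solve}
There is a smooth function $v$ on $(-\infty,1) \times \S^3 \times \S^3$ such that the hypersurface $\Phi_v(\cC \cap B_2) \setminus \{0\}$ has $\rho$-mean curvature $H(r)$, and
\begin{equation}
\label{vbound}
	\| e^{-\tau/4} v \|_{C^3} \le C \eps^{3/4}
\end{equation}
The function $v$ depends continuously on $\lambda$ in this norm.
If $k=0$, then $v$ is a function of $\tau$ alone.
\end{Lemma}

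\begin{proof}
Write $r$ times the $\rho$-mean curvature of $\Phi_v(\cC)$ as $\cM(v) + \cD(v)$, where $\cM(v)$ is $r$ times the mean curvature and $\cD(v) = r \, \nu \cdot \nabla \log \rho$.
By scaling, $\cM(v)$ is a smooth function of the $2$-jet of $v$ with no explicit dependence on $\tau$.
The cone is minimal, its second fundamental form has squared norm $6/r^2$, and the normal displacement is $rv$ to first order.
Hence $\cM(v) = -Lv + \cQ(v)$, where $\cQ$ vanishes to second order and
\begin{equation}
	Lv = v_{\tau\tau} + 7 v_\tau + 12 v + 2 \Delta_{\S^3 \times \S^3} v
\end{equation}

Let $\| v \|_j$ be the norm of $e^{-\tau/4} v$ in $C^{j,1/2}(\R \times \S^3 \times \S^3)$.
We use the following standard result \cite{MP}.
Let $L$ be a second order elliptic operator with smooth, translation invariant coefficients on the product of $\R$ with a closed manifold.
Suppose that $L$ annihilates no nonzero function of the form $e^{(\gamma+i\omega)\tau} \phi$, where $\omega$ is real and $\phi$ is independent of $\tau$.
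Then $L$ is an isomorphism from $e^{\gamma\tau} C^{3,1/2}$ to $e^{\gamma\tau} C^{1,1/2}$.
In our case $\gamma=\frac14$, and such a function exists only if
\begin{equation}
	\frac{221}{16} - \omega^2 + \frac{15}{2} i \omega
\end{equation}
is an eigenvalue of $-2\Delta_{\S^3 \times \S^3}$.
These eigenvalues are integers, so the hypothesis holds.

Consider the equation
\begin{equation}
\label{fixed}
	v = L^{-1} \Big( \chi(\tau) \big( \cQ(v) + \cD(v) - rH \big) \Big)
\end{equation}
The cutoff restricts the right side to $\tau \le 2$, where $e^{\tau/4}$ is bounded.
There $\cD(v)$ is $\eps e^\tau$ times a function of $\tau$ and the $1$-jet of $v$ with bounded derivatives.
So if $\|v\|_3$ and $\|w\|_3$ are small, then
\begin{equation}
	\big\| \chi \big( \cQ(v)+\cD(v)-\cQ(w)-\cD(w) \big) \big\|_1 \le C \big( \|v\|_3 + \|w\|_3 + \eps \big) \|v-w\|_3
\end{equation}
Also $\| \chi \cD(0) \|_1 \le C\eps$, and $\| \chi rH \|_1 \le C\eps^{3/4}$ by the definition of $H$.
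The right side of \eqref{fixed} is therefore a contraction on a ball of radius $C\eps^{3/4}$.
Its fixed point depends continuously on $\lambda$.
It satisfies $\cM(v)+\cD(v)=rH$ for $\tau<1$, and it is smooth there by elliptic regularity.
If $k=0$, then the contraction commutes with $O(4) \times O(4)$, so the fixed point is invariant.
\end{proof}

Let $\Phi=\Phi_v$.
By \eqref{vbound}, this map is a homeomorphism of $B_2$ and a diffeomorphism of $B_2 \setminus \{0\}$.
It satisfies $|\Phi(z)-z| \le |z|^{5/4}$ and
\begin{equation}
\label{Phibound}
	|D\Phi - I| + r|D^2\Phi| + r^2 |D^3 \Phi| \le C \eps^{3/4}
\end{equation}
Given a unit vector field $N$, define a unit vector field $N^\Phi$ by
\begin{equation}
	N^\Phi(\Phi(z)) = T(z,N(z)), \qquad T(z,\nu) = \frac{D\Phi(z)^{-T} \nu}{|D\Phi(z)^{-T} \nu|}
\end{equation}
If $N$ is normal to a hypersurface, then $N^\Phi$ is normal to its image.
The next lemma compares the divergences of these two fields.

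\begin{Lemma}
\label{jets}
Let $N$ be a smooth unit field near a point $z$ in $B_2 \setminus \{0\}$, and put
\begin{equation}
	e = \div_\rho N^\Phi(\Phi(z)) - \div N(z)
\end{equation}
Then
\begin{equation}
\label{crude}
	|e| \le C \eps^{3/4} \Big( |DN(z)| + \frac1r \Big)
\end{equation}
Let $z'$ be a point of $\cC$ with $|z'|=|z|=r$.
Let $N'$ be either $X$ or the gradient of the signed distance to $\cC$, taken negative in $V$.
Then
\begin{equation}
\label{fine}
	|e - H(r)| \le C\eps^{3/4} \bigg( \frac{|z-z'|}{r^2} + \frac{|N(z)-N'(z')|}{r} + |DN(z)-DN'(z')| \bigg)
\end{equation}
\end{Lemma}

\begin{proof}
Since $|N|=1$, we have $(I - N \otimes N) DN = DN$.
The chain rule gives
\begin{equation}
\label{chain}
	e = \tr \big( A(z,N) \, DN \big) + \frac{B(z,N)}{r}
\end{equation}
where
\begin{equation}
\begin{split}
	A(z,\nu) &= D\Phi^{-1} D_\nu T - (I - \nu \otimes \nu) \\
	B(z,\nu) &= r \tr \big( D\Phi^{-1} D_z T \big) + r \, T \cdot \nabla \log \rho (\Phi(z))
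\end{split}
\end{equation}
By \eqref{Phibound}, the functions $A$ and $B$ are bounded by $C\eps^{3/4}$ for $|\nu|=1$, and so are their derivatives with respect to $\nabla_\nu$ and $r\nabla_z$.
This proves \eqref{crude}.
For the field $N'$ at the point $z'$, the quantity $e$ equals $H(r)$, by Lemma \ref{solve} and the minimality of $\cC$.
Also $|DN'(z')| \le C/r$.
Subtracting the two instances of \eqref{chain} gives \eqref{fine}.
\end{proof}

We draw two consequences.
The first is that $X$ is carried to a sub-calibration of the perturbed cone.

\begin{Lemma}
\label{subcal}
For every $z$ in $B_2 \setminus \{0\}$, the number $\div_\rho X^\Phi(\Phi(z)) - H(r)$ has the sign of $u(z)$.
\end{Lemma}

\begin{proof}
There is a point $z'$ in $\cC$ with $|z'|=r$ and $|z-z'| \le Cr|u|$.
The field $X$ is smooth and homogeneous of degree zero.
So for $N=N'=X$, the right side of \eqref{fine} is at most $C\eps^{3/4}|u|/r$.
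Now apply Lemma \ref{divX}.
\end{proof}

The second is that the perturbed model domain is strictly mean convex.

\begin{Lemma}
\label{meanconvex}
The hypersurface $\Phi(\del \Omega_0) \setminus \{0\}$ has positive $\rho$-mean curvature.
\end{Lemma}

\begin{proof}
On the image of the conical part, the $\rho$-mean curvature is $H(r)>0$.
Let $z$ be a point of $\del \Omega_0$ lying over the arc of $\del K$, and let $\kappa>0$ be the curvature of the arc there.
Suppose $t>0$.
Write the polar angles of the normal $(\nu_s,\nu_t)$ and of the point $(s,t)$ as $\frac{3\pi}{4} - \alpha_1$ and $\frac{\pi}{4} - \alpha_2$.
Then $0<\alpha_1<\frac{3\pi}{4}$ and $0<\alpha_2<\frac{\pi}{4}$.
The mean curvature of $\del \Omega_0$ at $z$ is
\begin{equation}
\label{H0}
	H_0 = \kappa + \frac{3\nu_s}{s} + \frac{3\nu_t}{t} = \kappa + \frac{3r \sin(\alpha_1+\alpha_2)}{st} > 0
\end{equation}
If $t=0$, then $H_0 = 4\kappa + 3/s>0$.

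Let $N$ and $N'$ be the gradients of the signed distances to $\del \Omega_0$ and $\cC$.
Let $z'$ be the point of $\cC$ with the same coordinates $\tau$, $\xi$, $\eta$ as $z$, where $\eta$ is arbitrary if $t=0$.
We claim that the expression in parentheses in \eqref{fine} is at most $CH_0$.
Near the endpoint of the arc it is at most $C(\kappa+\alpha_1+\alpha_2)$, so the claim follows from \eqref{H0}.
Away from the endpoint it is bounded, while $H_0$ has a positive lower bound.
Consequently the $\rho$-mean curvature at $\Phi(z)$ is at least $H(r) + (1-C\eps^{3/4})H_0$, which is positive.
\end{proof}

\section{The singular Cheeger set}

This last section contains the proofs of Lemma \ref{main} and Lemma \ref{star}.
Put $D_0 = \Phi(\Omega_0)$.
We begin by fixing the parameter $\lambda$, on which this domain depends.

\begin{Lemma}
\label{tune}
There is a number $\lambda$ in $[h_0/2,2h_0]$ such that $h_\rho(D_0)=\lambda$.
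\end{Lemma}

\begin{proof}
A map with bi-Lipschitz constant $\Lambda$ changes volumes and perimeters by factors of at most $\Lambda^8$ and $\Lambda^7$.
So by Lemma \ref{solve}, the number $h_\rho(D_0)$ is a continuous function of $\lambda$.
By \eqref{Phibound}, it converges to $h_0$ as $\eps \to 0$, uniformly in $\lambda$.
Hence $h_\rho(D_0)-\lambda$ changes sign on the interval.
\end{proof}

We use this value of $\lambda$ from now on.
The conclusion of Lemma \ref{tip} then persists in a smaller ball.

\begin{Lemma}
\label{fill}
Every $\rho$-Cheeger set $E$ of $D_0$ contains $\Phi(V \cap B_\delta)$.
\end{Lemma}

\begin{proof}
For a small number $a>0$, define on $B_{3\delta} \setminus \{0\}$
\begin{equation}
	f_a = f + a \big( 1-\chi(r/\delta) \big), \qquad N = \frac{\nabla f_a}{|\nabla f_a|}
\end{equation}
Then $N=X$ in $B_\delta$.
On the rest of $B_{3\delta}$, the field $N$ converges smoothly to $X$ as $a \to 0$.
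Fix $a$, independently of $\eps$, so that $\div N \le h_0/4$ in $V \cap B_{3\delta}$.
Using Lemma \ref{subcal} in $B_\delta$ and \eqref{crude} outside $B_\delta$, we find
\begin{equation}
\label{strict}
	\div_\rho N^\Phi < \lambda \quad \text{in } \Phi(V \cap B_{3\delta})
\end{equation}

The set $S = \{ f \le -a, \ 2\delta \le r \le 3\delta \}$ is a compact subset of $V \cap B_{4\delta}$.
We claim that $\Phi(S) \subset E$ if $\eps$ is small.
Consider any sequence $\eps \to 0$ and any corresponding sets $E$.
By \eqref{Phibound}, the sets $\Phi^{-1}(E)$ form a minimizing sequence for $h(\Omega_0)$.
Their perimeters are bounded, and their volumes are bounded away from zero by the isoperimetric inequality.
So every subsequence has a further subsequence converging in $L^1$ to a Cheeger set of $\Omega_0$.
By Lemma \ref{tip},
\begin{equation}
\label{L1}
	\big| \Phi(V \cap B_{4\delta}) \setminus E \big| \to 0
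\end{equation}
On the other hand, $E$ minimizes $P_\rho - \lambda |\cdot|_\rho$ among subsets of $D_0$.
Comparing $E$ with its unions with balls gives the usual density estimate, as in \cite[Chapter 21]{Ma}.
Namely, there are constants $c, r_0>0$, independent of $\eps$, with the following property.
If $\ell \le r_0$, if the ball $B(z,\ell)$ lies in $D_0$, and if $E$ contains no neighborhood of $z$, then $|B(z,\ell) \setminus E| \ge c\ell^8$.
There is a fixed $\ell \le r_0$ such that $B(z,\ell) \subset \Phi(V \cap B_{4\delta})$ for all $z$ in $\Phi(S)$.
So the claim follows from \eqref{L1}.

Now let $G = \Phi(\{ f_a<0 \} \cap B_{3\delta})$, which is a subset of $D_0$.
By the claim, $G \setminus E$ lies in $B_{2\delta}$.
The field $N^\Phi$ is bounded and its derivative is $O(1/r)$, so its distributional divergence is integrable.
Lemma \ref{compare}, with $U=B_{3\delta}$ and $Y=N^\Phi$, and \eqref{strict} show that $G \subset E$.
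Finally $G$ contains $\Phi(V \cap B_\delta)$.
\end{proof}

So far the singular point lies on the boundary of the domain.
The last step moves the boundary away from it.

\begin{proof}[Proof of Lemma \ref{main}]
Fix $\eps$ small enough for all the preceding lemmas.
For $\sigma>0$, define
\begin{equation}
	\Omega_\sigma = \Omega_0 \cup \Big\{ z \in B_\eps : f(z) < \sigma \chi(4r/\eps) \Big\}, \qquad D = \Phi(\Omega_\sigma)
\end{equation}
The open set $\Omega_\sigma$ contains the origin and is star-shaped about it.
Thus $D$ is a connected open subset of $B_1$ containing the origin.
Also $D \setminus D_0 \subset B_{\eps/2}$.

We check that $\del D$ is smooth and has positive $\rho$-mean curvature if $\sigma$ is small.
Where $r>\eps/2$, this is Lemma \ref{meanconvex}.
Where $r<\eps/4$, the boundary is the image of the level set $\{ f=\sigma \}$.
It avoids the origin and has normal $X^\Phi$, so its $\rho$-mean curvature exceeds $\lambda$ by Lemma \ref{subcal}.
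Where $\eps/8<r<\eps$, the boundary converges smoothly to $\Phi(\cC)$ as $\sigma \to 0$, so its $\rho$-mean curvature converges uniformly to $\lambda$.

Let $F \subset D$ be any set of finite perimeter.
By Lemma \ref{subcal}, we have $\div_\rho X^\Phi > \lambda$ almost everywhere in $B_\eps \setminus D_0$.
Apply \eqref{out} with $G=D_0$, $U=B_\eps$, and $Y=X^\Phi$.
Together with Lemma \ref{tune}, this gives
\begin{equation}
	P_\rho(F) - \lambda |F|_\rho \ge P_\rho(F \cap D_0) - \lambda |F \cap D_0|_\rho \ge 0
\end{equation}
The first inequality is strict unless $F \subset D_0$.
Therefore $h_\rho(D)=\lambda$, and $D$ has the same $\rho$-Cheeger sets as $D_0$.
By Lemma \ref{fill}, each of them agrees with $\Phi(V \cap B_2)$ in $B_\delta$.
\end{proof}

In the unweighted case, the same domain is star-shaped.

\begin{proof}[Proof of Lemma \ref{star}]
Since $k=0$, the function $v$ depends only on $\tau$, and $D$ is invariant.
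We first show that $w=-v_\tau$ is positive.
Differentiate the equation $\cM(v)=rH$ with respect to $\tau$.
By \eqref{vbound} and the inequality $(rH)'>0$,
\begin{equation}
	w_{\tau\tau} + a_1 w_\tau + a_0 w = q
\end{equation}
where $q$ is positive and bounded, and $|a_1-7|+|a_0-12| \le C\eps^{3/4}$.
Put $g = w_\tau + \frac72 w$.
Then
\begin{equation}
	w_\tau + \tfrac72 w = g, \qquad g_\tau + c_1 g = q + c_0 w
\end{equation}
Here $c_1 = a_1 - \frac72$ and $c_0 = \frac72 c_1 - a_0$ are close to $\frac72$ and $\frac14$, so $c_1 \ge 1$ and $0 < c_0 \le 1$.
The functions $w$ and $g$ are bounded, so both equations can be integrated from $\tau=-\infty$.
For the negative parts, this gives $\sup w_- \le \frac27 \sup g_-$ and $\sup g_- \le \sup w_-$.
Hence $w \ge 0$.
The same integrations then give $g>0$ and $w>0$.

The map $\Phi$ pulls the radial field back to $z + \mu \, \del_\theta$, where
\begin{equation}
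	\mu = \frac{\beta w}{1+\beta' v}
\end{equation}
Thus $0 \le \mu \le C\eps^{3/4}$, and $\mu>0$ on $\cC \setminus \{0\}$.
If $\nu$ is the normal of $\Omega_\sigma$, we have to show that
\begin{equation}
\label{radial}
	z \cdot \nu + \mu \, \del_\theta \cdot \nu > 0 \quad \text{on } \del \Omega_\sigma
\end{equation}
In $B_\eps$, the boundary is the zero set of $f-\sigma\chi(4r/\eps)$, and $f \ge 0$ on it.
The derivative of this function along $z+\mu \, \del_\theta$ is at least
\begin{equation}
	\tfrac72 f + 2 \mu \, r^{7/2} \sin 2\theta
\end{equation}
The first term is positive off $\cC$, and the second is positive on $\cC$.
Outside $B_\eps$, the boundary is that of $\Omega_0$.
On its conical part, $z \cdot \nu=0$ and $\del_\theta \cdot \nu = r$, so \eqref{radial} holds.
Over the open arc of $\del K$, we have $z \cdot \nu>0$ by strict convexity.
In a fixed neighborhood of the endpoint of the arc, we also have $\del_\theta \cdot \nu>0$.
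Outside that neighborhood, $z \cdot \nu$ has a positive lower bound independent of $\eps$, while $\mu \le C\eps^{3/4}$.
So \eqref{radial} holds everywhere.
\end{proof}

\end{document}
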